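\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}

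\title{Asymptotic Irreducibility of Moduli of Sheaves on Orbifold Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semistable sheaves on a smooth projective complex orbifold surface, with arbitrary stacky curves and stacky points. We fix the determinant and the orbifold data of a vector bundle of rank at least two, and prove that the moduli space is nonempty, irreducible, normal and of the expected dimension once the second Chern class is large. This extends the theorem of Gieseker--Li and O'Grady to orbifolds. It applies to parabolic bundles, to equivariant bundles, and to reflexive sheaves on surfaces with quotient singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $X$ be a smooth projective complex surface. A moduli space of stable bundles on $X$ can be reducible, nonreduced, or of excess dimension, but all of this disappears when the second Chern class is large. Generic smoothness in rank two was proved by Donaldson \cite{Do} and Zuo \cite{Zuo}. Generic smoothness and irreducibility in all ranks are due to Gieseker--Li \cite{GL1,GL2} and O'Grady \cite{OG}; see also \cite[Chapter 9]{HL}. These results were extended to positive characteristic by Langer \cite{La}, and to twisted sheaves by Lieblich \cite{Lie1}.

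The subject of this paper is the same problem for \emph{orbifold} surfaces. Bundles on orbifolds include parabolic bundles with rational weights \cite{MY,Bo}, which are the algebraic counterparts of singular instantons \cite{KM}. They also include bundles equivariant under a finite group, and reflexive sheaves on surfaces with quotient singularities. Projective moduli spaces were constructed by Nironi \cite{Ni}. The closest earlier work is Lieblich's study of twisted sheaves on orbifold surfaces \cite{Lie2}, where a number of the asymptotic properties are obtained in certain cases. To our knowledge, irreducibility has not been proved for general orbifold surfaces.

The classical proof degenerates a bundle to a sheaf with a singular point, and then removes the singularity to lower $c_2$ by one. Two difficulties appear on an orbifold. First, a singularity on a stacky curve need not move off that curve. Removing it changes the orbifold data, so the induction leaves the moduli spaces under study. Second, the orbifold Riemann--Roch formula contains the degrees of the eigenbundles along the stacky curves. For the subsheaves and double duals that enter the usual dimension estimates, these degrees are not bounded independently of $c_2$.

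\subsection{Outline}

All stacks are over $\C$. An \emph{orbifold surface} is a connected, smooth and proper 2-dimensional Deligne--Mumford stack $\cX$ with trivial generic stabilizer and projective coarse moduli space $c:\cX\to X$. Slopes are taken with respect to an ample divisor $H$ on $X$.

The \emph{type} of a torsion-free sheaf on $\cX$ consists of its rank, its determinant, its isotropy representations, and the degrees of its eigensheaves along the stacky curves (Definition \ref{def_type}). Fix a vector bundle $V$ of rank $r\geq 2$ and slope $\mu$; it need not be stable. For $n\in\Z$ and $b\geq 0$, let $\fM_n^b$ be the stack of torsion-free sheaves $E$ of the same type as $V$, with
$$c_2(E)=c_2(V)+n, \qquad \mu_{\max}(E)\leq \mu+b.$$
Thus $\fM_n^0$ is the stack of slope semistable sheaves. Its expected dimension is
$$d_n:=\chi(\Ou_\cX)-\chi(V,V)+2rn.$$

\begin{thm}[Irreducibility -- stack version] \label{main}
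Fix $b,k\geq 0$. For all sufficiently large $n$, the stack $\fM_n^b$ is a nonempty, irreducible, normal local complete intersection of dimension $d_n$. Its general point is a slope stable vector bundle. Outside a closed substack of codimension greater than $k$, it is smooth and its points are slope stable.
\end{thm}

\begin{thm}[Irreducibility -- projective version] \label{main_proj}
Fix a generating sheaf on $\cX$. For all sufficiently large $n$, the moduli space of Gieseker semistable sheaves of the same type as $V$, with $c_2=c_2(V)+n$, is a normal irreducible projective variety of dimension $d_n$. The moduli spaces for two given polarizations are birational for all sufficiently large $n$.
\end{thm}

No assumption is made on the stabilizer groups or on the configuration of the stacky curves. In the next statement, types and Chern classes are those of the associated orbifold bundles.

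\begin{cor} \label{main_cor}
Fix the type of an object of rank at least two in one of the following classes. Then the slope stable objects of this type, with given sufficiently large $c_2$, form an irreducible normal moduli space of the expected dimension.
\begin{enumerate}[1)]
\item Locally abelian parabolic bundles with rational weights, along a simple normal crossing divisor on a smooth projective surface.
\item Equivariant bundles on a smooth projective surface with a faithful action of a finite group.
\item Reflexive sheaves on a projective surface with quotient singularities.
\end{enumerate}
\end{cor}

The lower bound on $n$ that we obtain is not effective. We do not treat stacks with nontrivial generic stabilizer, or types which contain no vector bundle.

The general plan is that of Gieseker--Li and O'Grady. Adding a singularity at a general point maps the set of components of $\fM_n^b$ to that of $\fM_{n+1}^b$. One shows that these maps are surjective for large $n$, and that any two components eventually have the same image. The first difficulty above is handled by producing singularities of \emph{every} character along one stacky curve, which can then merge and leave the curve. The second is avoided by a dimension estimate that uses restriction to curves and an inequality for commuting subspaces of $\mathfrak{sl}_r$. It needs no bound on the Chern classes of subsheaves.

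Section 2 introduces the moduli stacks, and Section 3 proves the dimension estimate. In Section 4 we show that every component contains a sheaf which is singular at a point with trivial stabilizer. Section 5 connects the components and completes the proofs.

\section{Stacks of sheaves on orbifold surfaces}

In this section we fix notation and list the known results that will be used. Replacing $H$ by a multiple, we assume that it is very ample. We write $G(j)$ for the twist of a sheaf $G$ on $X$ or $\cX$ by $jH$.

\subsection{Orbifold surfaces}

The stabilizer $G_x$ of a point $x\in\cX$ acts faithfully on the tangent space $T_x$. We call $x$ \emph{free}, \emph{ordinary} or \emph{special} according as the fixed subspace $T_x^{G_x}$ has dimension $2$, $1$ or $0$. There are finitely many special points, and $X$ is smooth away from their images.

The closure of the set of ordinary points is a union of integral divisors $D_1,\dots,D_s$, the \emph{stacky curves}. Let $\nu_i:\widetilde D_i\to\cX$ be their normalizations. The generic stabilizer of $D_i$ is identified with $\mu_{m_i}$ by its action on the normal direction. Every coherent sheaf $G$ on $\widetilde D_i$ is the direct sum of its eigensheaves $G_\chi$, $\chi\in\Z/m_i$.

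A curve $C\subset X$ is called \emph{transversal} if it is smooth, avoids the images of the special points, and meets each $c(D_i)$ transversally. Its preimage $\cC\subset\cX$ is then a smooth orbifold curve.

The functor $c_*$ is exact. If $G$ is torsion-free on $\cX$, then in codimension one the map $c^*c_*G\to G$ is injective, and its cokernel is killed by the equation of $\sum(m_i-1)D_i$. Hence there is a constant $\kappa$, depending only on $(\cX,H)$, such that
\begin{equation} \label{slope_compare}
0\leq \mu(G)-\mu(c_*G)\leq\kappa.
\end{equation}

We use three facts about a torsion-free sheaf $G$ on the normal surface $X$.
\begin{enumerate}[(F1)]
\item $\mu_{\max}(\sEnd\, G)\leq \mu_{\max}(G)-\mu_{\min}(G)$. This follows from the tensor product theorem \cite[Theorem 3.1.4]{HL}.
\item $h^0(G(j))\leq \frac12\rk(G)H^2j^2+Aj$ for $j\geq1$, where $A$ depends only on the rank and on an upper bound for $\mu_{\max}(G)$. This is the Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL}.
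\item If $G$ is slope semistable and $j$ exceeds a bound depending only on the rank, then the restriction of $G$ to a general curve in $|jH|$ is semistable. This is Flenner's theorem \cite[Theorem 7.1.1]{HL}.
\end{enumerate}
Quot schemes with fixed numerical data on $\cX$ and its closed substacks are projective \cite{OS,Kr}. On a smooth connected surface, the scheme of quotients of given finite length of a vector bundle is irreducible, and its general point has reduced support \cite{EL}.

\subsection{Sheaves with fixed topological data}

A torsion-free sheaf $E$ on $\cX$ has locally a free resolution of length one. Its double dual is a vector bundle. The finitely many points where $E\neq E^{\vee\vee}$ are called its \emph{singular points}. The pull-back of $E$ to a smooth curve mapping finitely to $\cX$ has no higher Tor's.

\begin{defn} \label{def_type}
The \emph{type} of $E$ consists of its rank, the isomorphism class of $\det E$, the ranks $r_{i,\chi}$ and the degrees of the eigensheaves $(\nu_i^*E)_\chi$, and the class of the derived fiber of $E$ in the representation ring of $G_x$ at every special point $x$.
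\end{defn}

The type is locally constant in flat families with fixed determinant. Together with $c_2$ it determines the orbifold Chern character, so the Riemann--Roch theorem \cite{To} gives $\chi(E,E)=\chi(V,V)-2rn$ on $\fM_n^b$.

We include an isomorphism $\det E\cong\det V$ among the data parameterized by $\fM_n^b$. The usual deformation theory applies: a versal deformation space at $E$ is cut out in the traceless part $\Ext^1(E,E)_0$ by $\dim\Ext^2(E,E)_0$ equations. In particular, every component of $\fM_n^b$ has dimension at least $d_n$.

A generating sheaf $\mathcal G$ on $\cX$ defines Gieseker stability through the Hilbert polynomial of $c_*(E\otimes\mathcal G^\vee)$. The semistable sheaves with a given Hilbert polynomial have a projective good moduli space \cite{Ni}. One can also obtain it from \cite{Si}, by viewing sheaves on $\cX$ as modules over $c_*\sEnd\,\mathcal G$. By (\ref{slope_compare}), a Gieseker semistable sheaf satisfies $\mu_{\max}\leq\mu+\kappa$.

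\subsection{Good sheaves}

For a vector bundle $F$ on $\cX$, put
$$\fg_F:=c_*\sEnd_0 F,$$
where $\sEnd_0$ denotes traceless endomorphisms. Suppose that $F$ has rank $r$, slope $\mu$ and $\mu_{\max}(F)\leq\mu+b$. We have $\fg_F\subset\sEnd(c_*F)$ and $\mu(\fg_F)\geq-\kappa$. By (F1), all Harder--Narasimhan slopes of $\fg_F$ are therefore bounded in absolute value by a constant independent of $F$.

Fix $j_1>\kappa$ for which there is an injection $\omega_\cX\to\Ou_\cX(j_1)$. For $F=E^{\vee\vee}$, Serre duality gives
\begin{equation} \label{duality}
\dim\Ext^2(E,E)_0\leq h^0(\fg_F(j_1)), \qquad h^2(\fg_F(-j))\leq h^0(\fg_F(j+j_1)).
\end{equation}

\begin{defn}
A torsion-free sheaf $E$ of rank $r$ and slope $\mu$ is \emph{$j$-good} if $F=E^{\vee\vee}$ satisfies the following conditions:
\begin{enumerate}[1)]
\item $H^0(\fg_F(j))=0$;
\item every nonzero subsheaf of $F$ of rank less than $r$ has slope less than $\mu-j$.
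\end{enumerate}
It is \emph{good} if it is $j_1$-good.
\end{defn}

A good sheaf is slope stable and Gieseker stable. It is a smooth point of the moduli stack, so it lies on exactly one component. We will repeatedly use the following consequence: \emph{two good sheaves which belong to one irreducible family lie on the same component}.

\section{Dimension estimates}

This section is devoted to the following result.

\begin{prop} \label{prop_dim}
Fix $b$, $j$ and $k$. For all sufficiently large $n$, the sheaves in $\fM_n^b$ which are not $j$-good form a set of dimension less than $d_n-k$.
\end{prop}

The set in question is locally constructible. Indeed, condition 2) is open, and in a family over a reduced base the formation of double duals commutes with passing to fibers over a dense open subset.

We consider sequences of objects indexed by an infinite set of integers $n$, and usually omit the index. The symbol $O(1)$ denotes a quantity bounded independently of $n$.

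\begin{defn}
Consider a sequence of flat families of torsion-free sheaves of rank $r$, with determinant $\det V$ and $\mu_{\max}\leq\mu+b$, each over a smooth variety $T$. It is called \emph{almost complete} if, at a general $t\in T$, the Kodaira--Spencer map $T_tT\to\Ext^1(E_t,E_t)$ has cokernel of dimension $O(1)$.
\end{defn}

This property is preserved by \'etale base change. It is also preserved on passing to a general fiber of a map from $T$ to a variety of bounded dimension.

By (F2) and (\ref{duality}), we have $\dim\Ext^1(E,E)=d_n+O(1)$ on $\fM_n^b$. Hence integral substacks of $\fM_n^b$ of dimension at least $d_n-O(1)$ give an almost complete sequence, on taking smooth charts of their smooth loci.

\subsection{Singular points}

\begin{lem} \label{lem_sing}
Let $E=E_t$ be a general member of a family of sheaves in $\fM_n^b$ over a smooth variety $T$, and let $F=E^{\vee\vee}$. Let $\delta$ be the dimension of the cokernel of the local Kodaira--Spencer map
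$$T_tT\to H^0(\sExt^1(E,E)).$$
Then $E$ has at most $\delta$ singular points, and the length of $F/E$ is bounded in terms of $\delta$, independently of $n$.
\end{lem}

\begin{proof}
Let $x$ be a singular point and $G=G_x$. Let $\rho$ be the fiber of $V$ at $x$. In local coordinates in which $G$ acts linearly, $E$ has a minimal equivariant resolution
$$0\to\Ou\otimes A\xrightarrow{\ M\ }\Ou\otimes(A\oplus\rho)\to E\to0,$$
where $A\neq0$ is a representation of $G$ and $M(0)=0$. The middle term has this form because $E$ and $V$ have the same type. The contribution of $x$ to $H^0(\sExt^1(E,E))$ is the space of equivariant matrices, modulo those of the form $PM+MP'$ with $P,P'$ equivariant.

After an \'etale base change, the singular points form sections over $T$, along which $G$ and $A$ are constant. Center the coordinates on these sections. We get matrices $M_t$ with $M_t(0)=0$. The local Kodaira--Spencer class of a tangent vector is the derivative of $M_t$, up to a derivative of $M$ in a direction of $T_x^G$. Evaluation at the origin now gives
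\begin{equation} \label{count}
\delta\geq\sum_x\left(\dim\Hom_G(A,A\oplus\rho)-\dim T_x^G\right).
\end{equation}

We claim that every summand is at least $\dim A/|G|$. At a free point this follows from $r\geq2$. At a special point it follows from $T_x^G=0$. Let $x\in D_i$ be ordinary, and let $\chi$ be a character occurring in $A$. Then $(\nu_i^*E)_\chi\neq0$. If $r_{i,\chi}=0$, this eigensheaf is torsion and has positive degree, whereas $(\nu_i^*V)_\chi=0$. This is impossible, so every character of $A$ occurs in $\rho$. The summand is then at least $2\dim A-1$, and the claim follows.

Thus there are at most $\delta$ singular points, and only finitely many possibilities for the local data $(G,T_x,A,\rho)$. Fix one of them. We bound the colength of the ideal $I(M)$ of maximal minors by the usual finite determinacy argument.

Let $J_q$ be the space of equivariant matrices vanishing at $0$, taken modulo $\fm^{q+1}$. Let $\Sigma_q\subset J_q$ be the closed subset where $I(M)+\fm^{q+1}$ has colength greater than $q$. By Nakayama's lemma, the jet of $M$ lies in $\Sigma_q$ if and only if $I(M)$ has colength greater than $q$. Hence $\Sigma_{q'}$ maps into $\Sigma_q$ for $q'>q$.

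Every $q$-jet extends to a matrix for which $I(M)$ has finite colength. Indeed, equivariant polynomial matrices of order greater than $q$ take arbitrary $G_y$-equivariant values at any $y\neq0$. A general extension is therefore injective at all free points, where degeneracy has codimension $r+1\geq3$. It is also injective at the general point of each reflection line. Consequently no component of $\Sigma_q$ has its full preimage contained in $\Sigma_{q'}$ for $q'\gg q$. This proves that $\operatorname{codim}\Sigma_q\to\infty$.

The group $\Gamma$ of jets of equivariant row and column operations preserves $\Sigma_q$. If the jet of $M_t$ lies in $\Sigma_q$ for general $t$, we get a map $\Gamma\times T\to\Sigma_q$. Its differential has corank at most $\delta+2$ in $J_q$, by the description of the local Kodaira--Spencer map. Thus $\operatorname{codim}\Sigma_q\leq\delta+2$, which bounds $q$.

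Finally, $F/E$ has the same length as $\sExt^2(F/E,\Ou)=\operatorname{coker}M^\vee$. This module has $\dim A$ generators and is killed by $I(M)$.
\end{proof}

\begin{cor} \label{cor_dd}
Given an almost complete sequence of families in $\fM_n^b$, the double duals $F$ of the general members form an almost complete sequence. They satisfy
$$h^1(\fg_F)=d_n+O(1), \qquad \deg(\nu_i^*F)_\chi=O(1).$$
\end{cor}

\begin{proof}
The cokernel of $\Ext^1(E,E)\to H^0(\sExt^1(E,E))$ embeds in $H^2(\sEnd E)=H^2(\sEnd F)$, which has dimension $O(1)$. By Lemma \ref{lem_sing}, the length of $F/E$ is $O(1)$. This bounds the degrees. It also bounds the kernels and cokernels of
$$\Ext^1(E,E)\to\Ext^1(E,F)\leftarrow\Ext^1(F,F).$$
The Kodaira--Spencer classes of the two families have the same image in the middle group. The remaining assertions follow.
\end{proof}

\subsection{Curves of bounded degree}

\begin{lem} \label{lem_curve}
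Let $F$ be the general member of an almost complete sequence of families of vector bundles, with $\deg(\nu_i^*F)_\chi=O(1)$. Fix $l$. For each $n$ choose a divisor $B\subset\cX$ in $|\Ou_\cX(l)|$, independent of $t\in T$. Then $h^1(\sEnd F|_B)=O(1)$.
\end{lem}

\begin{proof}
The curves $B$ lie in a bounded family. By d\'evissage and Noetherian induction, $\Ou_B$ has a filtration of bounded length, each factor of which is either zero-dimensional or of the form $\nu_*N$. Here $\nu:\widetilde B\to\cX$ is the normalization of a component of $B_{\mathrm{red}}$, $N$ is a line bundle, and the pairs $(\widetilde B,N)$ lie in a bounded family. It therefore suffices to show that the Harder--Narasimhan slopes of $\nu^*F$ differ by $O(1)$.

Assume first that $\widetilde B$ has trivial generic stabilizer. Let $F'\subset\nu^*F$ be a proper nonzero step of the Harder--Narasimhan filtration, with quotient $F''$. Consider the composition
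$$H^1(\sEnd F)\to H^1(\sEnd F|_B)\to H^1(\widetilde B,\sHom(F',F'')).$$
The second map is surjective. The first has cokernel of dimension at most $h^2(\sEnd F(-l))=O(1)$. The composition vanishes on Kodaira--Spencer classes, because the filtration extends over an open subset of $T$. Almost completeness gives $h^1(\sHom(F',F''))=O(1)$. By Riemann--Roch, $\mu(F')-\mu(F'')=O(1)$.

If $\widetilde B=\widetilde D_i$, apply the same argument to each eigenbundle. The slopes of the eigenbundles themselves are bounded by assumption.
\end{proof}

\subsection{Twisted endomorphisms}

We will use the following elementary inequality.

\begin{lem} \label{lem_comm}
Let $U,W\subset\mathfrak{sl}_r$ be nonzero linear subspaces over a field of characteristic zero. If $[U,W]=0$, then $\dim U+\dim W\leq r^2-2$.
\end{lem}

\begin{proof}
We may assume that the field is algebraically closed. Commuting pairs of given dimensions form a closed subset of a product of Grassmannians. By Borel's fixed point theorem, we may assume that $U$ and $W$ are invariant under upper triangular matrices. They are then sums of subspaces $U_0,W_0$ of the Cartan subalgebra and of root spaces, indexed by sets of roots $R_U,R_W$. Both sets contain the highest root $\theta$.

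Since $U$ and $W$ commute, $R_U$ is disjoint from $-R_W$. Let $e$ be the number of roots outside their union, so that $|R_U|+|R_W|=r^2-r-e$. The roots in $R_W$ vanish on $U_0$, and those in $R_U$ vanish on $W_0$. Hence $\dim(U_0\cap W_0)\leq e$ and $U_0+W_0\subset\ker\theta$. We get $\dim U_0+\dim W_0\leq r-2+e$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dim}]
Suppose that the statement fails for some $b$, $k$ and $j=j_*$. We obtain an almost complete sequence of families of sheaves which are not $j_*$-good. Pass to the double duals by Corollary \ref{cor_dd}. Let $F$ denote a very general member, and put $\fg=\fg_F$.

The generic fiber of $\fg$ is $\mathfrak{sl}_r$ over $\C(X)$. Let $U_j$ be the subspace spanned by $H^0(\fg(j))$. These subspaces increase with $j$. After passing to a diagonal subsequence, we can find $j_0\geq1$ and $u\geq0$ such that, for every fixed $j\geq j_0$,
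$$\dim U_j=u \quad\text{for all sufficiently large } n.$$
Write $U=U_{j_0}$, and let $W$ be its centralizer in $\mathfrak{sl}_r$. We may assume that $w=\dim W$ is constant. Choose $\phi_1,\dots,\phi_u\in H^0(\fg(j_0))$ which form a basis of $U$. By generic base change, they extend over a neighborhood of $t$ in $T$.

\smallskip
\textbf{Step 1.} \emph{We have $u+w\geq r^2-1$.}

Fix a large $j$, then take $n$ large and $C\in|jH|$ general. The genus $g$ of $C$ is $\frac12H^2j^2+O(j)$. The constants implied by $O(j)$ in this proof depend neither on $j$ nor on $n$. Consider
$$\Phi:\fg|_C\to\fg(j_0)|_C^{\oplus u}, \qquad \xi\mapsto([\xi,\phi_1],\dots,[\xi,\phi_u]).$$
Because the $\phi_i$ deform with $F$, the map $H^1(\Phi)$ kills the restrictions of the Kodaira--Spencer classes. This relation is also the starting point of \cite{Do,Zuo}. The cokernel of $H^1(\fg)\to H^1(\fg|_C)$ embeds in $H^2(\fg(-j))$. Moreover, all sections of $\fg(j+j_1)$ lie in the twist of the saturated rank $u$ subsheaf of $\fg$ determined by $U$. Using (\ref{duality}) and (F2), we obtain
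\begin{equation} \label{upper}
\rk H^1(\Phi)\leq O(1)+h^0(\fg(j+j_1))\leq \tfrac12uH^2j^2+O(j).
\end{equation}

By (F3), applied to the Harder--Narasimhan factors of $\fg$, all Harder--Narasimhan slopes of the source and target of $\Phi$ are $O(j)$. The image $I$ of $\Phi$ thus has rank $r^2-1-w$ and degree $O(j)$. The cokernel of $\Phi$ has degree $O(j)$, and its quotients have degree at least $-O(j)$. Its subsheaves therefore have degree at most $O(j)$. Applied to the subsheaf generated by global sections, this gives $h^0(\operatorname{coker}\Phi)=O(j)$. Hence
\begin{equation} \label{lower}
\rk H^1(\Phi)\geq h^1(I)-h^0(\operatorname{coker}\Phi)\geq\tfrac12(r^2-1-w)H^2j^2-O(j).
\end{equation}
Comparing (\ref{upper}) and (\ref{lower}) for large $j$ proves the claim.

\smallskip
\textbf{Step 2.} \emph{We have $u=0$.}

Otherwise, Step 1 and Lemma \ref{lem_comm} give $w=0$ and $u=r^2-1$. The $\phi_i$ then define a generic isomorphism
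$$\Ou_\cX(-j_0)^{\oplus u}\to\sEnd_0F.$$
Its determinant vanishes on a divisor $B\in|\Ou_\cX(uj_0)|$, and its cokernel is a quotient of $\sEnd_0F|_B$. Replace $T$ by a general fiber of the map $t\mapsto B$. Lemma \ref{lem_curve} gives
$$h^1(\fg)\leq u\,h^1(\Ou_\cX(-j_0))+h^1(\sEnd_0F|_B)=O(1).$$
This contradicts $h^1(\fg)=d_n+O(1)$.

\smallskip
\textbf{Step 3.} \emph{Subsheaves of large slope.}

By Step 2, for every fixed $j$ we have $H^0(\fg(j+j_1))=0$ when $n$ is large. Since $F$ is not $j_*$-good, it has a saturated subsheaf $F'$ with $0<\rk F'<r$ and $\mu(F')\geq\mu-j_*$. Put $F''=F/F'$. The relative Quot scheme has countably many components and $t$ is very general, so $F'$ can be chosen to extend over an \'etale neighborhood of $t$.

Choose a transversal curve $C\in|jH|$ which avoids the singular points of $F''$. By (\ref{duality}), the map
$$H^1(\sEnd_0F)\to H^1(\cC,\sHom(F',F'')|_\cC)$$
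is surjective. It kills the Kodaira--Spencer classes, so the dimension of its target is bounded independently of $n$ and $j$. By Riemann--Roch, this dimension is at least $g-O(j)$. This is a contradiction for large $j$.
\end{proof}

\begin{cor} \label{cor_general}
Fix $b$ and $j$. For all sufficiently large $n$, the stack $\fM_n^b$ has finitely many components. Each has dimension $d_n$, and its general point is a $j$-good vector bundle.
\end{cor}

\begin{proof}
We may assume that $j\geq j_1$. Every component has dimension at least $d_n$, so its general point is $j$-good by Proposition \ref{prop_dim}. This is a smooth point, at which the dimension is $d_n$. Finiteness follows from the boundedness of Gieseker stable sheaves.

For a good sheaf $E$ we have $H^2(\sEnd_0E)=H^2(\sEnd_0E^{\vee\vee})=0$. Thus $\Ext^1(E,E)_0$ surjects onto $H^0(\sExt^1(E,E))$. Lemma \ref{lem_sing} applies with $\delta=0$ to a smooth chart of the component, and shows that the general sheaf is locally free.
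\end{proof}

\section{Degeneration to the boundary}

From now on we fix $b\geq\kappa$. The aim of this section is to produce the singular point needed for induction on $n$.

\begin{prop} \label{prop_boundary}
For all sufficiently large $n$, every component $\fZ$ of $\fM_n^b$ contains a good sheaf which is singular at a free point.
\end{prop}

Let $\Lambda$ be the finite set of vectors $a=(a_1,\dots,a_s)$ of integers with $0\leq a_i<m_i$. For $a\in\Lambda$ put
$$\cN_a:=\Ou_\cX\Big(\sum a_iD_i\Big), \qquad E_a:=c_*(E\otimes\cN_a).$$
The operation $E\mapsto E_a$ preserves flat families and commutes with restriction to curves on $X$. If $E$ is good, then $E_a$ is slope stable by (\ref{slope_compare}). For a transversal curve $C$, the determinant of $E_a|_C$ depends only on $a$ and on the type of $E$.

\subsection{Simultaneous failure of semistability}

We use the following properties of generalized theta functions \cite{DN,Fa,LP}. Let $C$ be a smooth curve of genus at least two, and let $M(C)$ be the moduli space of semistable bundles of rank $r$ with a given determinant. One can choose a rank and a determinant for auxiliary bundles $W$ so that the following holds. For a flat family $\mathcal F$ of coherent sheaves on $C$ with the given rank and determinant, the fibers of $\mathcal F\otimes W$ have Euler characteristic zero. The line bundle
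$$\Theta=\det R\Gamma(C,\mathcal F\otimes W)^{-1}$$
on the base is independent of $W$ up to isomorphism, and each $W$ gives a canonical section of it. On the locus of semistable bundles, the span of these sections is pulled back from a base point free linear system of ample divisors on $M(C)$.

\begin{lem} \label{lem_theta}
Fix $j\geq j_1$ and a transversal curve $C\in|mH|$ of genus at least two. For all sufficiently large $n$, every component $\fZ$ of $\fM_n^b$ contains a $j$-good sheaf $E$ such that none of the sheaves $E_a|_C$, $a\in\Lambda$, is a semistable vector bundle.
\end{lem}

\begin{proof}
Put $N=\dim M(C)+1$ and $k=N|\Lambda|$. Choose a transversal curve $C'\in|m'H|$ with $\dim M(C')\geq k$. We may assume that $j\geq m'+j_1$.

Let $Z$ be the closure of the Gieseker stable locus of $\fZ$ in the projective moduli space. It has dimension $d_n$, and its points are represented by sheaves in $\fZ$. The automorphism groups of these sheaves have bounded dimension. By Proposition \ref{prop_dim}, for large $n$ all points of $Z$ outside a closed subset of codimension greater than $k$ are $j$-good sheaves.

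For a $j$-good vector bundle $E$, the map
$$H^1(\fg_E)\to H^1(C',\sEnd_0(E_a|_{C'}))$$
is surjective. This follows from (\ref{duality}) and the fact that $\fg_E|_{C'}\to\sEnd_0(E_a|_{C'})$ has torsion cokernel. Thus $E\mapsto E_a|_{C'}$ defines a dominant rational map from $Z$ to the corresponding space $M(C')$.

Let $T\subset Z$ be a general complete intersection of dimension $k$. All its points are $j$-good sheaves, and all the above rational maps are generically finite on it. After replacing $T$ by a smooth projective generically finite cover, we have a flat family of sheaves over $T$.

For a transversal curve $C''\in|m''H|$, let $\Theta_a(C'')$ be the theta line bundle on $T$ of the family $E_a|_{C''}$. Up to a positive rational factor, its numerical class is independent of $C''$ and $m''$. To see this, put $h=1-[\Ou_X(-1)]$ in the Grothendieck ring of $X$. Then $h^3=0$ and $[\Ou_{C''}]=m''h-\binom{m''}{2}h^2$. On $C''$, the class of $W$ is numerically a rational combination of $[\Ou_{C''}]$ and $h[\Ou_{C''}]$. Hence $\Theta_a(C'')$ is numerically $m''\rk W$ times
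$$\theta_a:=-c_1\big(R\Gamma(X,E_a\otimes(h+\lambda h^2))\big),$$
where $\lambda\in\Q$ is determined by $\chi(E_a\otimes(h+\lambda h^2))=0$.

The class $\theta_a$ is nef. Indeed, for every $t\in T$, (F3) gives a curve $C''$ on which the corresponding sheaf $E_a$ is semistable, and thus a section of $\Theta_a(C'')$ not vanishing at $t$. It is also big, since the sections of $\Theta_a(C')$ define a generically finite map. A product of $k$ nef and big classes on $T$ is positive, so
$$\prod_{a\in\Lambda}\theta_a^N>0.$$

For each $a$, choose $N$ theta functions with no common zero on the corresponding space $M(C)$. They give $N$ sections of $\Theta_a(C)$. By the last inequality, the resulting $k$ sections have a common zero on $T$. The sheaf at this point has the required property.
\end{proof}

Either some $E_a|_C$ is an unstable vector bundle, or every $E_a|_C$ has torsion. We treat the two cases separately.

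\subsection{Unstable case}

Here we use O'Grady's construction \cite{OG}, \cite[Chapter 9]{HL}. We have to allow $E|_\cC$ to have torsion at the stacky points.

\begin{lem} \label{lem_unstable}
For all sufficiently large $m$, the following holds. Let $C\in|mH|$ be transversal, and let $j\geq j_1+2mH^2$. Suppose that $E\in\fZ$ is $j$-good, and that some $E_a|_C$ is a vector bundle which is not semistable. Then $\fZ$ contains a good sheaf which is singular at a free point.
\end{lem}

\begin{proof}
We may assume that $E$ is locally free at all free points. Let $\tau$ be the torsion subsheaf of $E|_\cC$, and let $\overline E=E|_\cC/\tau$. Then $E_a|_C=c_*(\overline E\otimes\cN_a)$. The generic fiber of a destabilizing subbundle determines an exact sequence of nonzero vector bundles on $\cC$,
$$0\to S\to\overline E\to R\to0.$$
Since $\cC$ has $O(m)$ stacky points, $\mu(S)-\mu(R)\geq-O(m)$. Here the implied constants depend only on $(\cX,H,r)$. Put $P=R(-m)$. The genus of $C$ is $\frac12m^2H^2+O(m)$, and $\Ou_C(m)$ has degree $m^2H^2$. Riemann--Roch gives
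\begin{equation} \label{chi_large}
\chi(\cC,\sHom(P,S))\geq\tfrac12m^2H^2-O(m)>r^2
\end{equation}
for large $m$. This is our condition on $m$.

Let $E'=\ker(E\to R)$ and $K=\ker(E|_\cC\to R)$. There are exact sequences
$$0\to P\to E'|_\cC\to K\to0, \qquad 0\to\tau\to K\to S\to0.$$
The point $y_0=[K]$ lies on an irreducible component $Y$ of $\Quot(E'|_\cC)$ with
$$\dim Y\geq\chi(\sHom(P,K))>\dim\Hom(P,\tau)+r^2,$$
by (\ref{chi_large}). For $y\in Y$, let $K_y$ be the corresponding quotient and put
$$E^y:=\ker(E'\to K_y)(m).$$
These sheaves form a flat family with constant determinant, and $E^{y_0}=E$. They satisfy $E(-m)\subset E^y\subset E(m)$. By the choice of $j$, they are all good, and so lie in $\fZ$. If some $K_y$ has torsion at a free point, then $E^y$ is singular there and we are done.

Suppose that this never happens. Every free point $x\in\cC$ then gives a morphism $\gamma_x$ from $Y$ to a Grassmannian of quotients of $E'|_x$. Fix one such point $x_0$. The fiber of $\gamma_{x_0}$ through $y_0$ has a reduced irreducible component $Y_1\ni y_0$ with $\dim Y_1>\dim\Hom(P,\tau)$.

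The pull-backs to $Y_1$ of the Pl\"ucker line bundles under the $\gamma_x$ are algebraically equivalent, and one of them is trivial. Since $Y_1$ is projective, every $\gamma_x$ is constant on it. Thus the kernels parameterized by $Y_1$ all lie in the saturation $P^{\mathrm{sat}}$ of $P$ in $E'|_\cC$. This embeds $Y_1$ in $\Quot(P^{\mathrm{sat}})$. As $P^{\mathrm{sat}}/P=\tau$, the tangent space of this scheme at $y_0$ is $\Hom(P,\tau)$, a contradiction.
\end{proof}

\subsection{Torsion case}

\begin{lem} \label{lem_colors}
Let $E\in\fZ$ be good, and put $F=E^{\vee\vee}$ and $Q=F/E$. Suppose that, for some $i$, every character of $\mu_{m_i}$ occurs in the part of $Q$ supported at ordinary points of $D_i$. Then $\fZ$ contains a good sheaf which is singular at a free point.
\end{lem}

\begin{proof}
All subsheaves of finite colength in $F$ are good. It therefore suffices to connect $Q$, inside $\Quot(F)$, to a quotient whose support contains a free point. We only move the part supported at ordinary points of $D_i$.

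Near such a point choose coordinates $(u,v)$ in which $\mu_{m_i}$ fixes $u$ and scales $v$. Split $F$ locally as a sum of line bundles $\Ou\otimes\chi$. The torus which scales the coordinates and the summands acts on the punctual Quot scheme. Specializing to a fixed point, we may assume that $Q$ is a direct sum of quotients by monomial ideals.

Now deform each monomial generator $u^\alpha v^\beta$ to
$$(u-\epsilon)(u-2\epsilon)\cdots(u-\alpha\epsilon)\,v^\beta.$$
This is the standard distraction of a monomial ideal, and it is flat. After translating the summands independently along $D_i$, the quotient becomes a sum of \emph{columns}
$$\big(\C[v]/(v^l)\big)\otimes\chi$$
at distinct ordinary points. The initial character $\chi$ of each column occurs in $F$. The quotients of $F$ which are columns with given $(\chi,l)$ form a connected family over the ordinary locus of $D_i$, so the columns can be moved along $D_i$.

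For each initial character that occurs, select one column of maximal length. Together, the selected columns still contain every character. They can be realized as quotients of different local summands of $F$. We can thus move them to one and the same ordinary point, away from the remaining support, and their limit is their direct sum.

This direct sum is a $\Z/m_i$-graded vector space, with every graded piece nonzero. It is equipped with $r$ homogeneous generators and with operators $u=0$ and $v$, where $v$ permutes the graded pieces cyclically. Deform $v$ to a general operator of the same degree. Generation is an open condition, so this is a deformation of quotients of $F$. Since every graded piece is nonzero, $v^{m_i}$ now has a nonzero eigenvalue. The support therefore contains a free point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_boundary}]
Choose $m$, $C$ and $j$ as in Lemma \ref{lem_unstable}, with $C$ of genus at least two. For large $n$, let $E\in\fZ$ be given by Lemma \ref{lem_theta}. We may assume that $E$ is locally free at all free points. If some $E_a|_C$ is locally free, Lemma \ref{lem_unstable} applies.

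Otherwise, every $E_a$ fails to be locally free somewhere on $C$. Put $F=E^{\vee\vee}$ and $Q=F/E$. In the exact sequence
$$0\to E_a\to F_a\to c_*(Q\otimes\cN_a)\to0,$$
the sheaf $F_a$ is reflexive, hence locally free along $C$. Thus $c_*(Q\otimes\cN_a)$ is nonzero at some point of $C$, for every $a\in\Lambda$.

At an ordinary point of $D_i$, the fiber of $\cN_a$ is the $a_i$-th power of the normal character. Suppose that for every $i$ some character were missing from the part of $Q$ supported on $\cC\cap D_i$. We could then choose the $a_i$ so that $Q\otimes\cN_a$ has no invariants along $\cC$, a contradiction. So Lemma \ref{lem_colors} applies for some $i$.
\end{proof}

\section{Irreducibility}

In this section we compare the components for different values of $n$. We enlarge $b$ so that $\mu_{\max}(V)\leq\mu+b$.

\subsection{Modifications at free points}

A \emph{modification of length $l$} of a vector bundle $F$ is a subsheaf whose quotient has length $l$ and is supported at free points. It has the same type as $F$, and its second Chern class is $c_2(F)+l$. By \cite{EL}, the modifications of given length form an irreducible family.

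Let $\Irr_n$ be the set of components of $\fM_n^b$. It is nonempty for $n\geq0$, because of the modifications of $V$. It is finite for large $n$, by Corollary \ref{cor_general}.

Given $\fZ\in\Irr_n$, consider the sheaves $\ker(E\to\Ou_x)$, where $E\in\fZ$, $x$ is a free point at which $E$ is locally free, and the map is surjective. They form an irreducible family. For large $n$ its general member is good, so the family lies in a unique component. This defines a map
$$\sigma:\Irr_n\to\Irr_{n+1}.$$
If $F\in\fZ$ is a good vector bundle, then its modifications of length $l$ lie on $\sigma^l(\fZ)$.

\begin{lem} \label{lem_surj}
The map $\sigma:\Irr_{n-1}\to\Irr_n$ is surjective for all sufficiently large $n$.
\end{lem}

\begin{proof}
Let $\fZ\in\Irr_n$, and take $E\in\fZ$ as in Proposition \ref{prop_boundary}. Keeping $F=E^{\vee\vee}$ fixed, deform the part of $F/E$ at free points to a sum of structure sheaves of distinct points. The resulting sheaf, still denoted by $E$, is good and lies in $\fZ$. If $x$ is one of these points, there is a sheaf $E\subset E_1\subset F$ which is locally free at $x$ and satisfies $E_1/E=\Ou_x$. Any component of $\fM_{n-1}^b$ containing $E_1$ is mapped to $\fZ$.
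\end{proof}

\subsection{Connecting two bundles}

\begin{prop} \label{prop_connect}
Let $F$ and $F'$ be vector bundles of the same type as $V$. There is an irreducible flat family of torsion-free sheaves, with fixed determinant, which contains a modification of $F$ and a modification of $F'$.
\end{prop}

\begin{proof}
Take $m$ large, and choose general maps
$$\phi:F\to F'(m), \qquad \phi':F'\to F'(m).$$
Since $c_*\sHom(F,F')(m)$ is globally generated, the value of $\phi$ at a point $x$ can be any $G_x$-equivariant linear map. We apply Bertini's theorem on the free locus and on the stacky curves.

At the special points, $\phi$ is an isomorphism because the two isotropy representations agree. On the free locus, $\phi$ has corank at most one and degenerates along a smooth curve. Along $D_i$, the determinants of the blocks
$$(\nu_i^*F)_\chi\to(\nu_i^*F'(m))_\chi$$
have simple and pairwise distinct zeros, all at ordinary points. It follows that $\det\phi$ defines a transversal curve $C\in|rmH|$, which is connected because it is ample. The cokernel $A$ of $\phi$ is a line bundle on $\cC$.

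The number $e_{i,\chi}$ of points of $\cC\cap D_i$ at which $A$ has character $\chi$ is the number of zeros of the corresponding block determinant. It depends only on the ranks and degrees of the eigenbundles. Hence $A'=\operatorname{coker}\phi'$ is a line bundle on another transversal curve in $|rmH|$, with the same numbers $e_{i,\chi}$.

Let $\mathcal P$ parameterize transversal curves $C\in|rmH|$, together with an assignment of characters to the points of each $\cC\cap D_i$ having the multiplicities $e_{i,\chi}$. We claim that $\mathcal P$ is irreducible. The monodromy of the linear system is doubly transitive on $\cC\cap D_i$, since the incidence variety of pairs of distinct points is irreducible. For large $m$, there is a member which is simply tangent to $c(D_i)$ at one point and meets all the curves $c(D_{i'})$ transversally elsewhere. It gives a transposition of two points on $D_i$ which fixes all other intersection points. The monodromy group is therefore the product of the full symmetric groups, and the claim follows.

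Two line bundles on $\cC$ with the same characters differ by the pull-back of a line bundle on $C$. So the line bundles $B$ of a given degree $d$, on curves in $\mathcal P$ and with the prescribed characters, form an irreducible bounded family. For large $d$, all the bundles $c_*\sHom(F'(m)|_\cC,B)$ are globally generated and have vanishing $H^1$. The surjections
\begin{equation} \label{surj}
F'(m)\to B
\end{equation}
then form an open subset of a vector bundle over this family. Let $Y_d\subset\Quot(F'(m))$ be the closure of their locus. It is irreducible when nonempty, and the kernels it parameterizes have determinant $\det V$.

Choose distinct free points $x_1,\dots,x_l$ on the support of $A$, with $l$ large. Put $B=A(x_1+\dots+x_l)$ and $d=\deg B$. Let $\psi$ be the composition $F'(m)\to A\to B$, and let $\psi_1:F'(m)\to B$ be general.

Near $x_p$ we have $\psi=z\psi_0$, where $z$ is a local parameter and $\psi_0(x_p)\neq0$. Since $r\geq2$, the covectors $\psi_0(x_p)$ and $\psi_1(x_p)$ are linearly independent. Thus $\psi+\epsilon\psi_1$ is surjective for small $\epsilon\neq0$. The flat limit of the kernels as $\epsilon\to0$ is contained in $\ker\psi=F$, and agrees with $F$ away from the $x_p$. It is a modification of $F$, and it belongs to $Y_d$.

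The irreducibility of $\mathcal P$ shows that $\deg A-\deg A'$ is an integer. Taking $l$ large enough, we can therefore apply the same construction to $A'$ with the same $d$. This gives a modification of $F'$ in $Y_d$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $n_0$ so that, for $n\geq n_0$, the set $\Irr_n$ is finite, each component contains a good vector bundle, and $\sigma:\Irr_n\to\Irr_{n+1}$ is surjective. Let $\fZ,\fZ'\in\Irr_{n_0}$, and choose good vector bundles $F\in\fZ$ and $F'\in\fZ'$.

Proposition \ref{prop_connect} gives modifications of $F$ and $F'$ in one irreducible family. They have the same length $l$, since $c_2(F)=c_2(F')$. Restrict the family to the open subset where $\mu_{\max}\leq\mu+b$. Both modifications are good, so $\sigma^l(\fZ)=\sigma^l(\fZ')$. As $\Irr_{n_0}$ is finite, $\sigma^l$ is constant on it for large $l$. This map is also surjective. Hence $\fM_n^b$ is irreducible for all large $n$.

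By Corollary \ref{cor_general}, it has the expected dimension $d_n$, and its general point is a slope stable vector bundle. The bound on the number of local equations shows that it is a local complete intersection. Proposition \ref{prop_dim} gives smoothness and stability outside a closed substack of codimension greater than any given $k$. Normality follows from Serre's criterion.

We have assumed that $b$ is large. For smaller $b\geq0$, the stack is an open substack of the one just considered, and it contains the stable locus. The theorem follows for every $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_proj}]
The Gieseker semistable sheaves form an open substack of $\fM_n^\kappa$, which contains the good sheaves. For large $n$ it is normal and irreducible, and so is its good moduli space. The general sheaf is stable, so this space has dimension $d_n$.

Let $H'$ be another polarization. Fix a vector bundle $F$ of the given type which is good for $H$. Its modifications are good for $H$, and they all have the same maximal slope with respect to $H'$. Hence, for a fixed $b'$ and all large $n$, the stacks $\fM_n^\kappa(H)$ and $\fM_n^{b'}(H')$ meet. Both are irreducible open substacks of the stack of torsion-free sheaves with determinant $\det V$. They therefore share a dense open substack, and we can shrink it so that it consists of sheaves which are Gieseker stable for both polarizations.
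\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
In 1), take $\cX$ to be the root stack along the components of the divisor, with orders given by the denominators of the weights. Vector bundles on $\cX$ correspond to locally abelian parabolic bundles, and slope corresponds to parabolic slope \cite{Bo}. In 2), take the quotient stack, with stability tested on invariant subsheaves. In 3), take the canonical smooth stack of the surface. It has no stacky curves, and $c_*$ identifies its vector bundles with the reflexive sheaves on the surface, preserving slopes. In each case the assertion is Theorem \ref{main}, restricted to the nonempty open substack of slope stable vector bundles.
\end{proof}

\end{document}
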